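# Near-minimal spanning trees: the limit function, the sharp constant and the next exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous, Bordenave and Lelarge proved that changing a proportion $\delta$ of the edges of a random minimal spanning tree costs $\Theta(\delta^2)$ per vertex, in both the lattice model and the Euclidean model. They predicted a deterministic limit $\varepsilon(\delta)\sim\delta^2/(2\kappa)$. We prove this prediction in both models and in every dimension $d\ge2$. We also find the cost of changing $k$ edges for all $1\le k=o(n)$. On the lattice we bound the error by $O(\delta^3\log(1/\delta))$, which is optimal up to the logarithm. The last result rests on an inequality for Kruskal's algorithm that holds on every graph of bounded degree.

## 1. Introduction

Fix $d\ge2$. We study the two random networks $G_n$ of [ABL].

* **Model 1.** $G_n$ is the grid $\{1,\dots,m\}^d$, with $n=m^d$. The edge lengths $\ell(e)>0$ are i.i.d., with finite mean, distribution function $F$ and density $f\le M$. Unlike [ABL], we do not assume that $f$ is continuous.
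* **Model 2.** $G_n$ is the complete graph on $n$ independent uniform points of $[0,n^{1/d}]^d$, with Euclidean lengths.

Let $T_n$ be the minimal spanning tree (MST). With $T'$ ranging over spanning trees and $\min\emptyset=\infty$, put
$$K_n(k)=\min\{\ell(T')-\ell(T_n):|T'\setminus T_n|\ge k\},\qquad \varepsilon_n(\delta)=K_n(\lceil\delta n\rceil)/n .$$

### Previous results

The problem comes from Aldous and Percus [AP]. The best result I know of is the main theorem of [ABL]: for small $\delta$,
$$c\delta^2\le\liminf_n\mathbb E\varepsilon_n(\delta)\le\limsup_n\mathbb E\varepsilon_n(\delta)\le C\delta^2 .$$
That paper anticipates, without proof, that $\varepsilon_n(\delta)$ converges. Its heuristic formula (2) predicts $\varepsilon(\delta)\sim\delta^2/(2f_\mu(0^+))$, where $f_\mu(0^+)$ is the conjectured density of edges that only just fail to be in the MST. For later work on near-optimal solutions, concerning a different notion of stability, see [CR].

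### The constant

For an edge $e$ of a network, let $W(e)$ be the infimum, over paths that join its endpoints and avoid $e$, of the largest edge length on the path.

In Model 1, let $e$ be an edge of the infinite lattice $\mathbb Z^d$ and set
$$\kappa=d\,\mathbb E f(W(e)).$$
This gives $\kappa=d$ for uniform lengths on $[0,1]$, and $\kappa=d-1$ for $\mathrm{Exp}(1)$ lengths (see Section 7).

In Model 2, let $\Phi$ be a Poisson process of unit intensity and let $u$ be a unit vector. Let $S$ be the supremum of those $s$ for which $W(\{0,su\})\ge s$ in the complete network on $\Phi\cup\{0,su\}$. Put $\chi=1$ if $S=|z|$ for some $z\in\Phi$, put $\chi=\frac12$ if $S=|z-z'|$ for some $z,z'\in\Phi$, and put $\chi=0$ otherwise. With $\sigma_d$ the surface area of the unit sphere, set
$$\kappa=\sigma_d\,\mathbb E[\chi S^{d-1}].$$

In both models $0<\kappa<\infty$. Proposition 12(i) identifies $\kappa$ as the density appearing in the heuristic of [ABL, §1.2].

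### New results

**Theorem 1 (limit and sharp constant).** In either model there are $\delta_*\in[\frac14,1]$ and a finite, deterministic, convex function $\varepsilon$ on $[0,\delta_*)$ such that, in probability, $\varepsilon_n(\delta)\to\varepsilon(\delta)$ for $\delta<\delta_*$ and $\varepsilon_n(\delta)\to\infty$ for $\delta>\delta_*$. Moreover,
$$\lim_{\delta\downarrow0}\frac{\varepsilon(\delta)}{\delta^2}=\frac1{2\kappa}.$$
In Model 1 the convergence holds in $L^1$ for $\delta<\frac14$. In Model 2, $\delta_*=1$ and the convergence holds in $L^1$ for all $\delta<1$.

**Theorem 2 (all smaller scales).** In either model:

(a) For fixed $k$, $\kappa nK_n(k)$ converges in law to $\Gamma_1+\dots+\Gamma_k$, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit Poisson process on $(0,\infty)$. In particular, the gap to the second-best tree, multiplied by $\kappa n$, is asymptotically $\mathrm{Exp}(1)$.

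(b) If $k\to\infty$ and $k=o(n)$, then $\kappa nK_n(k)/k^2\to\frac12$ in probability.

(c) For every sequence $1\le k=o(n)$,
$$\mathbb EK_n(k)\sim\frac{k(k+1)}{2\kappa n}.$$

**Theorem 3 (the next exponent).** In Model 1, suppose that $f$ is Lipschitz on an interval and vanishes outside it. Then, for small $\delta$,
$$-C\delta^3\le\varepsilon(\delta)-\frac{\delta^2}{2\kappa}\le C\delta^3\log\frac1\delta .$$
For $\mathrm{Exp}(1)$ lengths the lower bound improves to $+c\delta^3$, so that $\varepsilon(\delta)=\frac{\delta^2}{2(d-1)}+\delta^{3+o(1)}$ in every dimension.

**Theorem 4 (arbitrary graphs).** Let $G_n$ be any connected graphs with $n$ vertices, uniformly bounded degrees and i.i.d. $\mathrm{Exp}(1)$ lengths. Suppose that $q_n=|E(G_n)|-n+1\ge cn$. Then Theorem 2(a) and (b) hold with $q_n$ in place of $\kappa n$.

I do not obtain an error term in Model 2, and I do not know whether the logarithm in Theorem 3 can be removed. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

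## 2. Deterministic facts

Let $G$ be a finite network with distinct lengths and minimal spanning forest $T$. Then $e\notin T$ if and only if $W(e)<\ell(e)$. In that case $W(e)=\ell(b(e))$, where the *bottleneck* $b(e)$ is the longest edge on the $T$-path between the endpoints of $e$. The *excess* of $e$ is $\operatorname{exc}(e)=\ell(e)-W(e)$.

The *gap* of $a\in T$ is $\min\{\operatorname{exc}(e):b(e)=a\}$. List the excesses as $\alpha_1\le\alpha_2\le\cdots$ and the gaps as $\gamma_1\le\gamma_2\le\cdots$, padding both lists with $\infty$. The set of *near-ties* is
$$\mathcal X(G,\beta)=\{(e,b(e)):e\notin T,\ \operatorname{exc}(e)\le\beta\}.$$
Let $X(\beta)=\#\{i:\alpha_i\le\beta\}$ be its size. Let $Y(\beta)=\#\{i:\gamma_i\le\beta\}$ be the number of distinct bottlenecks occurring in it.

For connected $G$, define $K(k)$ as above, and for $\beta\ge0$ put
$$\Lambda(\beta)=\max_{T'}\big(\beta|T'\setminus T|-\ell(T')+\ell(T)\big)=\max_{k\ge0}(\beta k-K(k)).$$

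**Lemma 5.** For connected $G$,
$$\sum_{i\le k}\alpha_i\le K(k)\le\sum_{i\le k}\gamma_i,\qquad \int_0^\beta Y\le\Lambda(\beta)\le\int_0^\beta X, \tag{1}$$
$$K(k)=\sup_{\beta\ge0}(\beta k-\Lambda(\beta)). \tag{2}$$

*Proof.* The lower bound on $K$ is from [ABL]. It holds because $T$ remains minimal when every non-tree edge is shortened by its excess.

In Kruskal's algorithm each $a\in T$ merges two clusters, and the edges $e$ with $b(e)=a$ are exactly the other edges between these two clusters. Replace any collection of tree edges $a$ by one such edge each. The sequence of mergers is unchanged, so the result is a spanning tree. This proves the upper bound on $K$. The bounds on $\Lambda$ follow.

Identity (2) is classical (see [GT]). The maximizers in $\Lambda(\beta)$ are the MSTs for the lengths $\ell+\beta1_T$. Any two of them are linked by single exchanges through maximizers. Hence their values of $|T'\setminus T|$ fill the integer interval between the left and right slopes of $\Lambda$ at $\beta$. Every feasible $k$ is therefore attained by a maximizer for some $\beta$, which gives "$\le$" in (2). The reverse inequality is immediate. For infeasible $k$ both sides are infinite. ∎

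**Lemma 6.** For large $n$, in Model 1 we have $\varepsilon_n(\delta)\le n^{-1}\sum_e\ell(e)$ if $\delta<\frac14$. In Model 2 we have $\ell(T_n)\le Cn$, and $\varepsilon_n(\delta)\le C_\delta$ if $\delta<1$.

*Proof.* A forest disjoint from $T_n$ can be completed to a spanning tree by edges of $T_n$. So it suffices to find such a forest with enough edges and small enough length.

In Model 1, take one non-tree edge from each of $(\frac14-o(1))n$ vertex-disjoint unit squares.

In Model 2, any $n$ points of the cube lie on a path of length at most $Cn$ [S, Ch. 2]. Cut this path into groups of $q$ consecutive points. Within a group the non-tree edges form a graph with at most two components, since $T_n$ has no triangle. This graph contains a forest with $q-2$ edges. Together these forests have $(q-2)\lfloor n/q\rfloor$ edges and length at most $Cqn$. Take $q$ large. ∎

## 3. Counting near-ties

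### 3.1 Locality

Let $\pi(x,z)$ be the infimum, over paths from $x$ to $z$, of the largest edge length on the path. We use Alexander's simultaneous uniqueness theorem [A] (see also [ABL, §3.1]):

> Almost surely, for all $t$ simultaneously, the edges of length $<t$ form at most one infinite component. This holds for $\mathbb Z^d$ with i.i.d. continuously distributed lengths, and for the complete network on $\Phi$.

By local finiteness, it also holds for $\Phi\cup\{0\}$.

**Lemma 7.** In $\mathbb Z^d$ and in $\Phi\cup\{0\}$, the following holds almost surely for all $x\ne z$. The infimum $t=\pi(x,z)$ is attained. In the graph of edges shorter than $t$, the vertices $x$ and $z$ lie in different components, one of which is finite. In $\mathbb Z^d$, the infimum $W(e)$ is also attained almost surely.

*Proof.* The statement about components follows from uniqueness. Suppose $t$ is not attained. Then $x$ and $z$ lie in different components of the graph of edges of length $\le t$. At most one edge has length $t$, so one of these components is finite too. It remains a component at some level $t'>t$, which contradicts the definition of $t$.

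On the event $\ell(e)>W(e)$, the number $W(e)$ is the value of $\pi$ between the endpoints of $e$, so it is attained. This event has positive conditional probability given all the other lengths, and attainment depends only on those lengths. ∎

For a point set $\omega$ and $r>2L$, call $x\in\omega$ *$(L,r)$-stable* if, for every other point $z\in\omega\cap B(x,2L)$, there is a $t$ such that $B(x,r)$ contains both of the following:

* a path from $x$ to $z$ whose edges have length $\le t$;
* the $t$-neighbourhood of a component, in the graph of edges shorter than $t$, that contains exactly one of $x$ and $z$.

Stability depends only on $\omega\cap B(x,r)$. When it holds, the values $\pi(x,z)$ for $z\in B(x,2L)$ are unaffected by changes outside $B(x,r)$. By Lemma 7,
$$p(L,r):=\mathbb P\big(0\text{ is not }(L,r)\text{-stable in }\Phi\cup\{0\}\big)\to0\qquad(r\to\infty).$$

### 3.2 Sliding an endpoint

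In Model 1, $\ell(e)$ is independent of $W(e)$. The next lemma replaces this independence in Model 2.

Let $\omega$ be locally finite, let $x\in\omega$, and let $u$ be a unit vector. Let $\mathcal D$ be the set of distances between distinct points of $\omega$. In the network on $\omega\cup\{x+su\}$, the value of $W$ at the edge $\{x,x+su\}$ is
$$w(s)=\min_{z\in\omega\setminus\{x\}}\max\big(|x+su-z|,\ \pi_\omega(x,z)\big). \tag{3}$$
Put $h(s)=s-w(s)$ and $S=\sup\{s:h(s)\le0\}$, and define
$$I_\beta(\omega,x,u)=\{s>0:\ 0<h(s)\le\beta,\ w(s)\in\mathcal D\}.$$
If $\omega=\{x\}$, then $S=\infty$ and $I_\beta=\emptyset$.

**Lemma 8.**

(a) The function $h$ is nondecreasing, and $I_\beta$ has Lebesgue measure at most $\beta$.

(b) If $h(s)\le1$ for some $s\ge i\ge4$, then the open ball $B(x+iu/2,\,i/4)$ contains no point of $\omega$.

(c) For almost every $u$, if $S\in\mathcal D$ then $w\equiv S$ in a neighbourhood of $S$. Conversely, if $\omega$ is finite and $w\equiv S$ near $S$, then $S\in\mathcal D$.

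*Proof.* (a) By (3), $w$ is 1-Lipschitz. Its derivative vanishes almost everywhere on each level set, and $\mathcal D$ is countable. So $h'=1$ almost everywhere on $I_\beta$, and $|I_\beta|\le\int_{\{0<h\le\beta\}}h'\le\beta$.

(b) A point in the ball would give $w(i)<3i/4$, and hence $h(i)>1$.

(c) For almost every $u$ we have $|x+tu-z|\ne t$ for all $t\in\mathcal D$ and all $z\in\omega\setminus\{x\}$, because each equality confines $u$ to a hyperplane. Near $S$, the function $w$ is a continuous selection from finitely many constants and finitely many functions $|x+su-z|$. If $S\in\mathcal D$, none of the latter equals $w(S)=S$ at $s=S$, so $w$ is locally constant. For the converse, each function $|x+su-z|$ takes a given value at most twice, so $S$ must equal some $\pi_\omega(x,z)\in\mathcal D$. ∎

We apply the lemma as follows. If $(e,a)$ is a near-tie, we can label $e=\{x,y\}$ so that $y$ is not an endpoint of $a$. Write $y=x+su$, and let $\omega$ be the point set without $y$. Then $s\in I_\beta(\omega,x,u)$. For $j$ independent uniform points in a cube $Q$, the expected number of near-ties is therefore at most
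$$\frac{j(j-1)}{|Q|}\,\mathbb E\int du\int_{I_\beta(\omega,x,u)}1(x+su\in Q)\,s^{d-1}ds. \tag{4}$$
Here $\omega$ consists of the first $j-1$ points, $x$ is the first point, and $du$ is surface measure on the sphere.

### 3.3 Reduction to independent blocks

For an integer $R\ge2$, pack the cube with $\lfloor n^{1/d}/R\rfloor^d$ disjoint cubical blocks of side $R$. In Model 1 each block has $R^d$ vertices. Let $G_n^R$ consist of the edges of $G_n$ that lie inside a block.

In Model 1 put $H_n^R=G_n^R$. In Model 2, build $G_n$ from the first $n$ terms of an i.i.d. sequence of points. Define $H_n^R$ like $G_n^R$, but from the first $\nu$ terms, where $\nu$ is an independent Poisson$(n)$ variable. In both models the blocks of $H_n^R$ are i.i.d., and their law does not depend on $n$.

**Proposition 9.** As $R\to\infty$,
$$\eta_R:=\limsup_n\ \sup_{0<\beta\le1}\frac{\mathbb E\,|\mathcal X(G_n,\beta)\,\triangle\,\mathcal X(H_n^R,\beta)|}{n\beta}\longrightarrow0 .$$

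*Proof in Model 1.* Put $W_{H_n^R}(e)=\infty$ for edges not in $H_n^R$. Then $W_{\mathbb Z^d}\le W_{G_n}\le W_{H_n^R}$, and none of these values at $e$ depends on $\ell(e)$. So the numerator is at most
$$2M\beta\sum_e\mathbb P\big(W_{H_n^R}(e)\ne W_{\mathbb Z^d}(e)\big).$$
By Lemma 7, the probability tends to $0$ as the distance from $e$ to the complement of its block grows. This proves the claim.

*Proof in Model 2.* First compare $G_n$ with $G_n^R$. Count the near-ties of $G_n$ by (4). Count those of $G_n^R$ in the same way, replacing $\omega$ by $\omega\cap Q_x$ and the indicator by $1(x+su\in Q_x)$, where $Q_x$ is the block of $x$. Fix an integer $L\ge4$.

Suppose $s\in[i,i+1)$ with $i\ge L$. Both $x$ and $x+su$ lie in the relevant cube, so the ball of Lemma 8(b) meets that cube in volume at least $ci^d$. By Lemma 8(a) and (b), these values of $s$ contribute at most $Cn\beta\, i^{d-1}e^{-ci^d}$, with constants depending only on $d$.

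Suppose $s<L$. If $B(x,r)\subset Q_x$ and $x$ is $(L,r)$-stable in $\omega$, then (3) shows that $\min(w(s),L)$ is the same for $\omega$ and for $\omega\cap Q_x$. The pair is then a near-tie in both networks or in neither. The other points in $B(x,r)$ converge in total variation to a Poisson process, so the condition fails with probability at most $Cr/R+p(L,r)+o(1)$. The condition does not involve $y$, so Lemma 8(a) applies on the event that it fails.

The normalized difference between $G_n$ and $G_n^R$ is thus at most
$$C\sum_{i\ge L}i^{d-1}e^{-ci^d}+CL^{d-1}\big(r/R+p(L,r)+o(1)\big).$$
Let $n$, $R$, $r$ and $L$ tend to infinity in this order.

It remains to compare $G_n^R$ with $H_n^R$ for fixed $R$. Let $j$ and $j'$ be their numbers of points in a given block. The two configurations agree if $j=j'$. Given $(j,j')$, each consists of independent uniform points. By (4), the block contributes at most $C_R\beta\,\mathbb E[(j^2+j'^2)1(j\ne j')]$. This is $o(1)\beta$, because $\mathbb P(j\ne j')\le R^d\,\mathbb E|\nu-n|/n\to0$ and the fourth moments of $j$ and $j'$ are bounded. ∎

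Let $Z(\beta)$ be the number of near-ties in one block $Q$ of $H_n^R$.

**Lemma 10.** For fixed $R$, the limit $\kappa_R=\lim_{\beta\downarrow0}\mathbb EZ(\beta)/(R^d\beta)$ exists. As $R\to\infty$, $\kappa_R\to\kappa\in(0,\infty)$.

*Proof in Model 1.* We have $\mathbb EZ(\beta)=\sum_{e\subset Q}\mathbb E[F(W_Q(e)+\beta)-F(W_Q(e))]$. The variable $W_Q(e)$ equals one of the edge lengths, so its law is absolutely continuous. Lebesgue differentiation and bounded convergence give $\kappa_R=R^{-d}\sum_{e\subset Q}\mathbb Ef(W_Q(e))$.

For $e$ deep inside $Q$, Lemma 7 gives $W_Q(e)=W_{\mathbb Z^d}(e)$ with probability close to one. Hence $\kappa_R\to\kappa\le dM$. Finally, $W_{\mathbb Z^d}(e)$ is an edge length, and $f$ is almost surely positive at every edge length. So $\kappa>0$.

*Proof in Model 2.* Let $\omega=(\Phi\cap Q)\cup\{x\}$. Put $\chi(t)=1$ if $t$ is the distance from $x$ to another point of $\omega$. Put $\chi(t)=\frac12$ on the rest of $\mathcal D$, and $\chi(t)=0$ off $\mathcal D$. A near-tie $(e,a)$ has one admissible labelling of $e$ if $e$ and $a$ are adjacent, and two otherwise. The Mecke formula therefore gives
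$$\mathbb EZ(\beta)=\int_Qdx\int du\ \mathbb E\int_{I_\beta(\omega,x,u)}\chi(w(s))\,1(x+su\in Q)\,s^{d-1}ds .$$
If $S\in\mathcal D$, then $I_\beta=(S,S+\beta]$ for small $\beta$, by Lemma 8(c). Otherwise $I_\beta$ is empty for small $\beta$, since $\mathcal D$ is finite and $w$ is continuous. Lemma 8(a) justifies dominated convergence, so
$$\kappa_R=R^{-d}\int_Qdx\int du\ \mathbb E\big[\chi(S)S^{d-1}1(x+Su\in Q)\big],$$
where the integrand is $0$ if $S=\infty$.

The constant $\kappa$ is the same expression with $\omega=\Phi\cup\{x\}$ and without the indicator. By Lemma 8(b), the event $S\ge L$ contributes at most $C\sum_{i\ge L}i^{d-1}e^{-ci^d}$ to each expression. In particular $\kappa<\infty$.

If $B(x,r)\subset Q$ and $x$ is stable, the two functions $\min(w,L)$ agree on $[0,L]$. If either value of $S$ is then below $L$, the two values agree, and by Lemma 8(c) so do the two values of $\chi(S)$. Letting $R$, $r$ and $L$ tend to infinity in this order gives $\kappa_R\to\kappa$.

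With positive probability, the point $z\in\Phi$ nearest to $0$ makes an angle less than $\pi/3$ with $u$. Then $w(s)=|z|$ for $s$ near $|z|$, so $S=|z|$ and $\chi=1$. Hence $\kappa>0$. ∎

**Lemma 11.** For fixed $R$, $\mathbb E[Z(\beta)(Z(\beta)-1)]=o(\beta)$ as $\beta\downarrow0$.

*Proof.* Two distinct near-ties give pairs of edges $\{e,a\}\ne\{e',a'\}$ such that $\ell(e)-\ell(a)$ and $\ell(e')-\ell(a')$ both lie in $(0,\beta]$. In Model 1, each of the finitely many such events has probability at most $(M\beta)^2$.

In Model 2, the Mecke formula reduces the claim to showing that finitely many subsets of $Q^j$, with $j\le8$, have volume $o(\beta)$. Write $e=\{x,y\}$ with $y\notin a$, and substitute $y=x+(\ell(a)+\beta v)u$ with $0<v\le1$. The Jacobian is at most $C_R\beta$. By dominated convergence, it suffices to show that $\ell(e')\ne\ell(a')$ at $y=x+\ell(a)u$, for almost every choice of $u$ and of the other points.

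Almost everywhere, the edges avoiding $y$ have distinct lengths, and $e$ ties only with $a$ among them. None of these lengths depends on $u$. For $z\ne x$, the squared lengths $|y-z|^2$ are affine functions of $u$ with distinct nonzero linear parts. So for almost every $u$ the only tie is between $e$ and $a$. ∎

Write $X_n$ and $Y_n$ for the counts in $G_n$.

**Proposition 12.** Let $n\to\infty$ and $\beta=\beta_n\to0$.

(i) $\mathbb EX_n(\beta)\sim\kappa n\beta$.

(ii) If $n\beta\to\infty$, then $X_n(\beta)/(n\beta)$ and $Y_n(\beta)/(n\beta)$ both tend to $\kappa$ in probability.

(iii) For fixed $k$, the vector $\kappa n(\alpha_1,\dots,\alpha_k)$ converges in law to $(\Gamma_1,\dots,\Gamma_k)$. With probability tending to one, $\alpha_i=\gamma_i$ for all $i\le k$.

*Proof.* Fix $R$, and let $Z_i$ be the number of near-ties in block $i$ of $H_n^R$. Both $X_n(\beta)$ and $Y_n(\beta)$ differ from the binomial variable $\sum_i1(Z_i\ge1)$ by at most
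$$\mathrm{Err}=|\mathcal X(G_n,\beta)\triangle\mathcal X(H_n^R,\beta)|+\sum_iZ_i1(Z_i\ge2).$$
By Proposition 9 and Lemma 11, $\mathbb E\,\mathrm{Err}\le(\eta_R+o(1))n\beta$. By Lemma 10, the binomial variable has mean $(\kappa_R+o(1))n\beta$. Letting $R\to\infty$ gives (i) and (ii).

For (iii), the smallest excesses in the different blocks are i.i.d. By Lemmas 10 and 11, after multiplication by $n$ they converge to a Poisson process of rate $\kappa_R$. Take $\beta=t/n$. Outside an event of probability $t\eta_R+o(1)$ we have $\mathrm{Err}=0$. Then the block minima, the $\alpha_i$ and the $\gamma_i$ form the same list in $[0,t/n]$. Let $R\to\infty$, and then $t\to\infty$. ∎

## 4. Proof of Theorem 2

Part (a) follows from (1) and Proposition 12(iii).

For (b), apply Proposition 12(ii) with $\beta=\theta k/n$, for each fixed $\theta>0$. It follows that, for each $s\in(0,1]$, both $n\alpha_{\lceil sk\rceil}/k$ and $n\gamma_{\lceil sk\rceil}/k$ tend to $s/\kappa$ in probability. By monotonicity and Riemann sums, both bounds on $K_n(k)$ in (1), multiplied by $n/k^2$, tend to $1/(2\kappa)$.

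Since $\mathbb E(\Gamma_1+\dots+\Gamma_k)=k(k+1)/2$, part (c) follows by passing to subsequences once we show that $nK_n(k)/k^2$ is uniformly integrable. We use local configurations similar to those of [ABL]. Take $J\ge cn$ disjoint blocks of side $3$, with total volume at most $n/2$.

In Model 1, fix a unit square at the centre $v$ of each block, and let $a$ and $e$ be its two edges at $v$. Call the block *good* if $a$ is the shortest edge at $v$, the two edges of the square not at $v$ are shorter than $a$, and $\ell(e)\le\ell(a)+\beta$. This has probability
$$\int f(t)\,\big(F(t+\beta)-F(t)\big)\,F(t)^2(1-F(t))^{2d-2}\,dt .$$
By Fatou's lemma, this is at least $c\beta$ for all $\beta$ below some $\beta_0$.

In Model 2, call the block *good* if it contains exactly three points $v,z,y$, with $v$ in the central unit cube, $|y-z|<|v-z|<1$ and $0<|v-y|-|v-z|\le\beta$. For a Poisson process this has probability at least $c\beta$ when $\beta\le\beta_0$. On a region of volume $V\le n/2$, the law of our points has bounded density with respect to the Poisson law. Indeed, the density at a configuration of $j$ points is $\mathbb P(\mathrm{Poi}(n-V)=n-j)/\mathbb P(\mathrm{Poi}(n)=n)\le C$.

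In both models, a good block contains a tree edge with gap at most $\beta$. A Chernoff bound gives
$$\mathbb P(\gamma_k>\beta)\le C\,\mathbb P(\mathrm{Bin}(J,c\beta)<k)\le Ce^{-c'n\beta}\qquad(C'k/n\le\beta\le\beta_0).$$
Since $K_n(k)\le k\gamma_k$, the variables $(nK_n(k)/k^2)1(\gamma_k\le\beta_0)$ have uniformly exponential tails.

By Lemma 6, $\mathbb E[K_n(k)1(\gamma_k>\beta_0)]\le Cne^{-cn}$. In Model 1, to see this, bound each term $\mathbb E[\ell(e)1(\gamma_k>\beta_0)]$ using only the blocks that do not contain $e$. Uniform integrability follows. ∎

## 5. Proof of Theorem 1

Fix $\beta>0$. For a finite network with minimal spanning forest $T$, let $E_t$ be the set of edges of length $\le t$. Let $\operatorname{rk}$ denote the size of a spanning forest of an edge set. Put
$$A_t=E_{t-\beta}\cup(E_t\setminus T),\qquad\rho_t=\operatorname{rk}A_t-\operatorname{rk}E_{t-\beta}.$$

In a connected network with positive lengths $\ell'$, the MST has length $\int_0^\infty(n-1-\operatorname{rk}\{e:\ell'(e)\le t\})\,dt$. Now $\Lambda(\beta)$ is the MST length for $\ell+\beta$ minus the MST length for $\ell+\beta1_T$. Hence
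$$\Lambda(\beta)=\int_0^\infty\rho_t\,dt. \tag{5}$$

The quantity $\rho_t$ depends only on the edges of $E_t$ and their lengths. Inserting one edge changes $E_{t-\beta}$ by at most one edge and $A_t$ by at most two. So
$$\mathbb E|\rho_t(G_n)-\rho_t(H_n^R)|\le3\,\mathbb E|E_t(G_n)\triangle E_t(H_n^R)|\le C_t\,n/R+o(n).$$
The variable $\rho_t(H_n^R)$ is a sum of i.i.d. integrable block contributions. The law of large numbers, followed by $R\to\infty$, shows that $\rho_t(G_n)/n$ converges in $L^1$ to a constant.

Also $0\le\rho_t\le\#\{a\in T:t-\beta<\ell(a)\le t\}\le n$. For $L>\beta$ this gives $\int_L^\infty\rho_t\,dt\le\beta\,\ell(T_n)/(L-\beta)$, and $\mathbb E\ell(T_n)=O(n)$. By (5), there is a deterministic $\lambda(\beta)$ such that
$$\Lambda_n(\beta)/n\to\lambda(\beta)\quad\text{in }L^1. \tag{6}$$
The functions $\Lambda_n/n$ are convex and 1-Lipschitz, and they vanish at $0$. So the convergence is locally uniform in probability.

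Define
$$\delta_*=\lim_{\beta\to\infty}\lambda(\beta)/\beta\le1,\qquad\varepsilon(\delta)=\sup_{\beta\ge0}(\beta\delta-\lambda(\beta)). \tag{7}$$
By (2), $\varepsilon_n(\delta)=\sup_{\beta\ge0}(\beta\lceil\delta n\rceil-\Lambda_n(\beta))/n$. If $\delta>\delta_*$, this tends to infinity in probability.

If $\delta<\delta_*$, choose $B$ with $B\delta<\lambda(B)$. By concavity, the supremum in (7) may be restricted to $[0,B]$. With probability tending to one, so may the supremum for $\varepsilon_n(\delta)$. Thus $\varepsilon_n(\delta)\to\varepsilon(\delta)<\infty$ in probability. Lemma 6 gives the claims about $\delta_*$ and about $L^1$ convergence.

Finally, let $\delta_j\downarrow0$. Choose increasing $n_j$ such that $n_j\delta_j\to\infty$ and $\mathbb P(|\varepsilon_{n_j}(\delta_j)-\varepsilon(\delta_j)|>\delta_j^3)\to0$. Theorem 2(b), with $k=\lceil\delta_jn_j\rceil$, gives $\varepsilon(\delta_j)/\delta_j^2\to1/(2\kappa)$. ∎

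## 6. An interface inequality for Kruskal's algorithm

The two sides of (1) differ only when several near-ties share a bottleneck. To quantify this, we bound the number of edges between two clusters at the moment they merge.

For $a\in T$, consider the two clusters that $a$ merges. Let $N_a$ be the number of edges between them, including $a$. Let $s_a$ be the number of vertices in the smaller one.

**Theorem 13.** Let $G$ be a connected graph with $n$ vertices, degrees at most $\Delta$, and i.i.d. continuously distributed lengths. For every integer $k\ge1$,
$$\mathbb E\sum_{a\in T}N_a^2\,1(k\le s_a<2k)\le700\,\Delta^3n .$$

The proof uses the fluctuation functional of Aizenman, Kesten and Newman [AKN], together with a ghost field and exploration martingales as in Hutchcroft [H]. Those papers work at a fixed percolation level. Here we need a second moment at the random levels of the mergers.

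*Proof.* We may assume that the lengths are uniform on $[0,1]$. A *$p$-cluster* is a component of the graph of edges shorter than $p$. Put $p_0=1/(2\Delta)$.

**Low levels.** The edge sets counted by the $N_a$ are disjoint. If $\ell(a)<p_0$, the set for $a$ lies within a single $p_0$-cluster. So these $a$ contribute at most $\sum_A(\Delta|A|)^2$, summed over the $p_0$-clusters $A$. By path counting, the $p_0$-cluster of any vertex has mean size at most $2$. The expected contribution is therefore at most $2\Delta^2n$.

**Ghosts.** Mark each vertex independently with probability $1/(4k)$. Given the lengths, suppose that $k\le s_a<2k$. With probability at least $\frac12(1-e^{-1/4})>\frac1{10}$, the smaller cluster contains no mark and the other cluster contains one.

The following exploration lists all mergers of an unmarked cluster with a marked one. Start with $D$ equal to the set of marks, assumed nonempty, and reveal the lengths of all edges touching $D$. Repeat these steps until $D$ contains every vertex.

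1. Let $a$ be the shortest edge leaving $D$. Let $p=\ell(a)$, and let $y$ be the endpoint of $a$ outside $D$.
2. Explore the $p$-cluster $A$ of $y$ in $G\setminus D$, revealing one edge length at a time. Let $E'(A)$ be the set of edges revealed, namely those touching $A$ but not $D$.
3. Replace $D$ by $D\cup A$.

The levels $p$ increase. In step 1, $D$ is exactly the union of the marked $p$-clusters, so $A$ is a $p$-cluster of $G$. The sets $A$ are disjoint, and so are the sets $E'(A)$.

For an edge set $B$, put $\psi_p(B)=\sum_{e\in B}\big(p-1(\ell(e)<p)\big)$. Let $E(A)$ be the set of all edges touching $A$. The edges between $A$ and $D$ have length at least $p$, and there are at least $N_a$ of them. Hence
$$pN_a\le\psi_p(E(A))-\psi_p(E'(A)). \tag{8}$$

**The second term of (8).** The level $p$ is known before step 2 begins. Given the past, $\psi_p(E'(A))$ is thus a stopped sum of independent centred variables of variance at most $\frac14$. By Wald's identity, summing over the steps of the exploration,
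$$\mathbb E\sum\psi_p(E'(A))^2\le\tfrac14\,\mathbb E\sum|E'(A)|\le\Delta n/8 .$$

**The first term of (8).** Run Prim's algorithm from a vertex $v$, ignoring the marks. Whenever a vertex is reached, reveal its unrevealed edges in a fixed order. The revealed lengths $U_1,U_2,\dots$ are i.i.d. uniform.

For every $p$, Prim's algorithm exhausts the $p$-cluster of $v$ before leaving it. So the edges touching that cluster form an initial segment of the sequence. If $v\in A$ and $|A|<2k$, it follows that
$$|\psi_p(E(A))|\le\Xi_v:=\max_{j\le2k\Delta}\ \sup_{0\le t\le1}\Big|\sum_{i\le j}\big(t-1(U_i<t)\big)\Big| ,$$
where we extend the sequence by independent uniform variables if necessary.

The inner supremum is a submartingale in $j$. By the Dvoretzky–Kiefer–Wolfowitz inequality [M], it exceeds $x$ with probability at most $2e^{-2x^2/j}$, so its second moment is at most $j$. Doob's inequality gives $\mathbb E\,\Xi_v^2\le8k\Delta$. Since the sets $A$ are disjoint,
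$$\mathbb E\sum_{k\le|A|<2k}\psi_p(E(A))^2\le\frac1k\sum_v\mathbb E\,\Xi_v^2\le8\Delta n .$$

By (8), $\mathbb E\sum_{k\le|A|<2k}p^2N_a^2\le17\Delta n$. The expectation in the theorem is therefore at most $2\Delta^2n+10\,p_0^{-2}\cdot17\Delta n\le700\Delta^3n$. ∎

**Corollary 14.** In Model 1, and in the setting of Theorem 4, for all small $\beta$ and uniformly in $n$,
$$\mathbb E[X_n(\beta)-Y_n(\beta)]\le Cn\beta^2\log(1/\beta). \tag{9}$$

*Proof.* Condition on $T$ and on the lengths of its edges. The other lengths are then independent, each conditioned to exceed the length of its bottleneck. So the number $Z_a$ of near-ties with bottleneck $a$ is $\mathrm{Bin}(N_a-1,\theta_a)$, where
$$\theta_a=\frac{F(\ell(a)+\beta)-F(\ell(a))}{1-F(\ell(a))}.$$
We have $X_n-Y_n=\sum_a(Z_a-1)^+$, and the conditional mean of $(Z_a-1)^+$ is at most $\min(N_a\theta_a,N_a^2\theta_a^2)$.

At most $n/k$ mergers have $s_a\ge k$. Indeed, each such merger reduces the number of clusters of size at least $k$ by one, and at most $n/k$ such clusters are ever formed from smaller ones. Theorem 13 and the Cauchy–Schwarz inequality give
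$$\mathbb E\sum_aN_a1(k\le s_a<2k)\le Cn/\sqrt k .$$
For $\theta\le\frac12$, the edges $a$ with $\theta_a\le\theta$ therefore contribute at most
$$Cn\sum_{k=1,2,4,\dots}\min(\theta^2,\theta k^{-1/2})\le Cn\theta^2\log(1/\theta).$$

For exponential lengths $\theta_a\le\beta$, and the proof is complete. In Model 1 this bound covers all $a$ with $F(\ell(a))\le p_1$, for any fixed $p_1<1$, by taking $\theta=M\beta/(1-p_1)$. We treat the remaining edges by a Peierls argument.

The grid has at most $dnC_0^j$ minimal edge cuts of size $j$, where $C_0$ depends only on $d$. This is because a minimal cut is connected under the relation of sharing a unit square, by the following argument of Timár [T]. A proper component of the cut would meet every unit square in an even number of edges. The unit squares generate the cycle space, so that component would itself be a cut.

Suppose that $a$ merges clusters $A_1$ and $A_2$. Take the component containing $A_2$ in the complement of $A_1$. Its edge boundary is a minimal cut. This cut contains every edge between $A_1$ and $A_2$, and all its edges have length at least $\ell(a)$.

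Now $(Z_a-1)^+$ is at most the number of pairs of distinct near-ties $(e,a),(e',a)$. Summing over the cut and over $a,e,e'$ in it, the edges $a$ with $F(\ell(a))>p_1$ contribute at most
$$\sum_{j\ge3}dnC_0^j\,j^3(M\beta)^2(1-p_1)^{j-3}.$$
Choosing $p_1$ with $C_0(1-p_1)\le\frac12$ makes this at most $Cn\beta^2$. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 4.** By the conditioning used in Corollary 14 and the memoryless property, the $q_n$ excesses are i.i.d. $\mathrm{Exp}(1)$. In particular,
$$X_n(\beta)\text{ has law }\mathrm{Bin}(q_n,1-e^{-\beta}). \tag{10}$$
By (9), $\mathbb E[X_n(\beta)-Y_n(\beta)]=o(q_n\beta)$ as $\beta\to0$. So Proposition 12(ii) and (iii) hold with $q_n$ in place of $\kappa n$. The proofs of Theorem 2(a) and (b) now apply unchanged. ∎

On the grid $q_n\sim(d-1)n$. Thus (10) and Proposition 12(i) show that $\kappa=d-1$ for $\mathrm{Exp}(1)$ lengths.

**Proof of Theorem 3.** Let $t_1\le\infty$ be the right endpoint of the interval, and write $W=W_{G_n}(e)$. Then
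$$|F(W+\beta)-F(W)-\beta f(W)|\le C\beta^2+M\beta\,1(W>t_1-\beta).$$
The value $W$ is at most the largest of the other three lengths on a unit square containing $e$. So $\mathbb P(W>t_1-\beta)\le3M\beta$. Also $n^{-1}\sum_e\mathbb Ef(W_{G_n}(e))\to\kappa$, as in Lemma 10. Therefore
$$\mathbb EX_n(\beta)/n=(\kappa+o(1))\beta+O(\beta^2),$$
where the $o(1)$ term, as $n\to\infty$, does not depend on $\beta$.

Combining this with (1), (6) and (9) gives, for small $\beta$,
$$\frac{\kappa\beta^2}2-C\beta^3\log\frac1\beta\le\lambda(\beta)\le\frac{\kappa\beta^2}2+C\beta^3 .$$
Taking $\beta=\delta/\kappa$ in (7) gives the lower bound on $\varepsilon(\delta)$. For small $\delta$, the concave function $\beta\delta-\lambda(\beta)$ vanishes at $0$ and is negative at $3\delta/\kappa$. Its supremum is thus attained in $[0,3\delta/\kappa]$, which gives the upper bound.

For exponential lengths, (1) and (10) give $\lambda(\beta)\le\kappa(\beta-1+e^{-\beta})$. Taking $\beta=\delta/\kappa$ in (7) yields
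$$\varepsilon(\delta)\ge\frac{\delta^2}{2\kappa}+\frac{\delta^3}{6\kappa^2}-\frac{\delta^4}{24\kappa^3}. \qquad ∎$$
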